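\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[Self-virtualization and pure braids]
{Self-virtualization and pure braids \\
for virtual string links and links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Self-virtualization is a counterpart of link-homotopy in virtual knot
theory. Audoux, Bellingeri, Meilhan, and Wagner asked whether it turns
every virtual string link into a pure virtual braid. We prove that this is
so if and only if there are at most three components, and that the same
holds for virtual links and closed pure braids. We also show that, for
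four or more components, virtual string links up to self-virtualization
form a monoid which is neither a group nor finitely generated, and that
some slice virtual link cannot be trivialized by self-virtualizations.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Link-homotopy is the equivalence relation on classical links generated by
self-crossing changes \cite{Mil}. Habegger and Lin \cite{HL} proved that
every string link is link-homotopic to a pure braid, and that the
link-homotopy classes of string links form a finitely generated nilpotent
group. Their classification of links rests on these facts. Another basic
fact, due to Giffen \cite{Gif} and Goldsmith \cite{Gol}, is that
concordant links are link-homotopic.

In virtual knot theory \cite{Kau}, a {\it self-virtualization} replaces a
classical crossing of a component with itself by a virtual crossing. The
equivalence relation which it generates is called {\it sv-equivalence}.
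Audoux, Bellingeri, Meilhan, and Wagner \cite{ABMW1} proved that every
welded string link is sv-equivalent to a pure welded braid. In
\cite{ABMW2} they showed that self-crossing changes do not suffice for
this, in either the welded or the virtual setting, and asked whether every
virtual string link is sv-equivalent to a pure virtual braid
\cite[Question~5.3]{ABMW2}.

We answer this question for every number $\mu$ of components. Let
$\M_\mu$ be the monoid of sv-equivalence classes of $\mu$-component
virtual string links.

\begin{theorem}\label{thm11}
For a positive integer $\mu$, the following are equivalent.
\begin{itemize}
\item[{\rm (i)}]
Every $\mu$-component virtual string link is sv-equivalent to a pure
virtual braid.
\item[{\rm (ii)}]
Every $\mu$-component virtual link is sv-equivalent to the closure of a
pure virtual braid.
\item[{\rm (iii)}]
$\M_\mu$ is a group.
\item[{\rm (iv)}]
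$\M_\mu$ is finitely generated.
\item[{\rm (v)}]
$\mu\leq 3$.
\end{itemize}
\end{theorem}

For $\mu\geq 4$ we construct a polynomial invariant $P_L(s,t)$ of a
virtual string link $L$. It detects a counterexample to (i) with four
classical crossings, and its values are characterized as follows.

\begin{theorem}\label{thm12}
For $\mu\geq 4$, the polynomial $P_L(s,t)$ defines a homomorphism from
$\M_\mu$ onto the additive group $(s-1)(t-1)\Z[s^{\pm1},t^{\pm1}]$ which
vanishes on all pure virtual braids.
\end{theorem}

For virtual links we use a family of integer matrices instead. They show
that the theorem of Giffen and Goldsmith has no analogue for
sv-equivalence, and that nilpotency is lost even among pure braids. Here a
virtual link is {\it slice} if it is concordant to the trivial link.

\begin{theorem}\label{thm13}
For $\mu\geq 4$, there is a slice $\mu$-component virtual link which is
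not sv-equivalent to the closure of any pure virtual braid. In particular,
it is not sv-equivalent to the trivial link.
\end{theorem}

\begin{theorem}\label{thm14}
For $\mu\geq 4$, the group of pure virtual braids up to sv-equivalence
contains a free group of rank two.
\end{theorem}

Our matrices and their reduction are modeled on the based matrices of
virtual strings due to Turaev \cite{Tur}, which Freund \cite{Fre} extended
to several components. Polynomials obtained by summing over pairs of
crossings, with intersection numbers as exponents, were introduced for
virtual knots in \cite{HNNS}. The point here is that the intersection
number of two crossings survives self-virtualization when the crossings
involve four distinct components.

In Section~\ref{sec2}, we describe sv-equivalence by moves on Gauss
diagrams without self-chords. In Section~\ref{sec3}, we deform a string
link with at most three components into a braid. In Section~\ref{sec4}, we
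define $P_L(s,t)$ and prove Theorem~\ref{thm12}. In Section~\ref{sec5}, we
define the matrices of a virtual link and prove Theorem~\ref{thm11}.
Section~\ref{sec6} contains the proofs of Theorems~\ref{thm13}
and~\ref{thm14}.

\section{Self-virtualization}\label{sec2}

All links and string links are ordered and oriented. We present them by
Gauss diagrams (cf.~\cite{ABMW2,GPV}). Such a diagram has $\mu$ oriented
{\it strands}, which are intervals for a string link and circles for a
link. Each classical crossing gives a signed chord, directed from the
overcrossing to the undercrossing.

As in \cite{NNS}, the terminal endpoint of a chord carries the sign of the
chord, and the initial endpoint carries the opposite sign. A chord with
both endpoints on one strand is a {\it self-chord}. For $i\ne j$, an
{\it $ij$-chord} is a chord $\gamma$ joining the strands $i$ and $j$ in
either direction. We write $\varepsilon_i(\gamma)$ for the sign of its
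endpoint on the strand $i$, so that
$\varepsilon_j(\gamma)=-\varepsilon_i(\gamma)$.

Two Gauss diagrams present the same object if and only if they are related
by the Reidemeister moves R1--R3. An R1-move adds or deletes a chord with
adjacent endpoints. An R2-move adds or deletes two chords of opposite
signs whose initial endpoints are adjacent and whose terminal endpoints
are adjacent.

We need all the oriented versions of an R3-move. Let $X$, $Y$, and $Z$ be
disjoint arcs of the strands which are joined pairwise by three chords and
contain no other endpoints. Let $\pi_X$ be the product of the signs of the
two endpoints on $X$. Put $o_X=1$ if the chord to $Y$ precedes the chord
to $Z$ along $X$, and $o_X=-1$ otherwise. Define $\pi_Y,o_Y,\pi_Z,o_Z$ by
permuting $X,Y,Z$ cyclically. An R3-move transposes the two endpoints on
each of the three arcs. It is allowed precisely when
\begin{itemize}
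\item[(a)]
the three chords do not form a directed cycle on $\{X,Y,Z\}$, and
\item[(b)]
$o_X\pi_X=o_Y\pi_Y=o_Z\pi_Z$.
\end{itemize}
The condition (a) says that there are a top, a middle, and a bottom arc.
The condition (b) says that the arcs can be drawn as the sides of a plane
triangle. Indeed, it holds for a coherently oriented triangle, and
reversing one side changes the signs of all three products. The eight
orientations of a triangle and their mirror images give all sixteen
solutions of (b).

\begin{lemma}\label{lem21}
Let $\gamma$ be the chord joining $X$ and $Y$ in an {\rm R3}-move. Let
$n_X$ and $n_Y$ be the sums of the signs of the endpoints preceding
$\gamma$ on $X$ and on $Y$, respectively. Then the move preserves
$n_X-n_Y$.
\end{lemma}

\begin{proof}
Let $\eta$ be the sign of the endpoint of $\gamma$ on $X$. The other
endpoints on $X$ and $Y$ have the signs $\eta\pi_X$ and $-\eta\pi_Y$.
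Hence $n_X$ increases by $\eta o_X\pi_X$ and $n_Y$ increases by
$\eta o_Y\pi_Y$. These are equal by (b).
\end{proof}

\begin{definition}\label{def22}
Let $G$ and $G'$ be Gauss diagrams.
\begin{itemize}
\item[(i)]
We write $G\sim G'$, and call them {\it sv-equivalent}, if they are
related by R1--R3 together with additions and deletions of self-chords.
\item[(ii)]
A {\it swap} transposes two adjacent endpoints which belong to two
$ij$-chords, for the same pair $\{i,j\}$. The signs and directions of the
chords are arbitrary.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem23}
Two Gauss diagrams without self-chords are sv-equivalent if and only if
they are related by a finite sequence of
\begin{itemize}
\item[{\rm (i)}] {\rm R2}-moves involving two distinct strands,
\item[{\rm (ii)}] {\rm R3}-moves involving three distinct strands, and
\item[{\rm (iii)}] swaps.
\end{itemize}
\end{lemma}

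\begin{proof}
Consider a swap on an arc $Z$. Take small arcs $X$ and $Y$ around the
other endpoints of the two chords, and add a self-chord joining $X$ and
$Y$. We choose its direction so that (a) holds. By choosing the sides on
which its endpoints are placed, we can prescribe $o_X$ and $o_Y$ so that
(b) holds. An R3-move followed by the deletion of the self-chord realizes
the swap.

Conversely, delete all self-chords from each diagram of a sequence giving
an sv-equivalence. An R3-move involving exactly two strands becomes a
swap, and a move involving only one strand becomes the identity.
\end{proof}

From now on, all Gauss diagrams are without self-chords. In the product
$GG'$ of string link diagrams, the endpoints of $G$ precede those of $G'$
on every strand. A {\it braid diagram} is a product of diagrams each of
which has a single chord. The pure virtual braids are exactly the string
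links presented by braid diagrams. Their classes form a group in
$\M_\mu$, since changing the sign of a one-chord diagram gives its
inverse.

\begin{lemma}\label{lem24}
If every chord of a string link diagram $G$ meets the strand $1$, then $G$
is sv-equivalent to a braid diagram.
\end{lemma}

\begin{proof}
On each strand $j\ne 1$, swaps permute the endpoints arbitrarily. We
arrange them in the order in which their chords meet the strand $1$.
\end{proof}

\section{The case $\mu\leq 3$}\label{sec3}

In this section we regard the third strand of a string link as a word in
the edges of the other two.

Let $D$ be a string link diagram on the strands $1$ and $2$. The endpoints
of its chords divide the strands into {\it edges}. A {\it letter} is a
pair $(x,\tau)$ of an edge $x$ and a type
$\tau\in\{{\rm over},{\rm under}\}$. For a word
$$w=(x_1,\tau_1)^{\eta_1}\cdots(x_n,\tau_n)^{\eta_n}
\quad(\eta_r=\pm1),$$
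we construct a diagram $D[w]$ by adding a third strand with $n$ endpoints.
The $r$th endpoint has the sign $\eta_r$ and is joined to a point of the
edge $x_r$. It is the initial endpoint of its chord if $\tau_r={\rm over}$,
and the terminal one otherwise. The diagram $D[w]$ is well-defined up to
swaps, and every diagram with three strands is of this form.

\begin{definition}\label{def31}
Let $K(D)$ be the group generated by the letters, with the following
relations.
\begin{itemize}
\item[(i)]
Two letters commute if their edges lie on the same strand.
\item[(ii)]
Let $\gamma$ be a chord of $D$. Let $x,x'$ be the edges just before and
after $\gamma$ on the strand $1$, and $y,y'$ those on the strand $2$. Then
$$xy=y'x' \mbox{ if }\varepsilon_1(\gamma)=1,
\quad\mbox{and}\quad
x'y'=yx \mbox{ if }\varepsilon_1(\gamma)=-1.$$
Here the four letters have a common type, which is arbitrary and is
omitted from the notation.
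\end{itemize}
\end{definition}

\begin{lemma}\label{lem32}
If $w=w'$ in $K(D)$, then $D[w]\sim D[w']$.
\end{lemma}

\begin{proof}
Swaps allow us to move an added endpoint anywhere in its edge. Hence the
insertion or deletion of a letter next to its inverse is realized by an
R2-move. The relation (i) is a swap on the strand $3$.

For the relation (ii), move the endpoints of the two chords on its left
hand side next to $\gamma$. We obtain a triangle with arcs $X,Y,Z$ on the
strands $1,2,3$. The condition (a) holds because the two letters have the
same type. We have $o_Z=\pi_Z=1$, $\pi_X=-\varepsilon_1(\gamma)$, and
$\pi_Y=\varepsilon_1(\gamma)$. Moreover, $(o_X,o_Y)=(-1,1)$ for the word
$xy$ and $(1,-1)$ for $x'y'$. Thus (b) holds in both cases, and the
R3-move gives the right hand side.
\end{proof}

\begin{definition}\label{def33}
A {\it nest} of depth $m\geq 0$ in $D$ consists of an edge
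$x_0=\bar x_0$ of the strand $1$ and chords
$q_1,\bar q_1,\dots,q_m,\bar q_m$ such that
\begin{itemize}
\item[(i)]
$q_m,\dots,q_1,\bar q_1,\dots,\bar q_m$ are consecutive along the strand
$1$, with $x_0$ between $q_1$ and $\bar q_1$,
\item[(ii)]
$\bar q_r$ immediately follows $q_r$ along the strand $2$, and
\item[(iii)]
$q_r$ and $\bar q_r$ have the same direction and opposite signs.
\end{itemize}
For $1\leq r\leq m$, we denote by $x_r$ and $y_r$ the edges just before
$q_r$ on the strands $1$ and $2$, and by $\bar x_r$ and $\bar y_r$ the
edges just after $\bar q_r$.
\end{definition}

\begin{lemma}\label{lem34}
Fix a nest in $D$ and a type of letters, and put
$z_r=x_r^{-1}\bar x_r\in K(D)$.
\begin{itemize}
\item[{\rm (i)}] $z_r$ is central for $0\leq r\leq m$.
\item[{\rm (ii)}] $z_r=z_{r-1}y_r\bar y_r^{-1}$ for $1\leq r\leq m$.
\end{itemize}
\end{lemma}

\begin{proof}
By definition $z_r$ is a word in the letters of the strand $1$. If it is
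also equal to a word in the letters of the strand $2$, then it commutes
with every generator. We prove this property and (ii) by induction on $r$,
starting with $z_0=1$.

Let $y$ be the edge between $q_r$ and $\bar q_r$ on the strand $2$. If
$\varepsilon_1(q_r)=1$, then the relations at $q_r$ and $\bar q_r$ are
$$x_ry_r=yx_{r-1}\mbox{ and }\bar x_r\bar y_r=y\bar x_{r-1},$$
so that $\bar x_r\bar y_r=x_ry_rz_{r-1}$. If $\varepsilon_1(q_r)=-1$, then
they are
$$x_{r-1}y=y_rx_r\mbox{ and }\bar x_{r-1}y=\bar y_r\bar x_r,$$
so that $\bar y_r\bar x_r=z_{r-1}y_rx_r$. Since $z_{r-1}$ is central,
either equation gives (ii). Hence $z_r$ is equal to a word in the letters
of the strand $2$.
\end{proof}

We now split off one chord by sliding an endpoint along a strand and
carrying with it the chords created on the way. A sliding of this kind is
used for shell moves in \cite[Section~2]{NNS}. In our setting, it is
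Lemma~\ref{lem34} which keeps the created chords under control.

\begin{proposition}\label{prop35}
Let $G$ be a string link diagram with three strands, and $\gamma$ the
first chord along the strand $3$. Let $G'$ be obtained from $G$ by
deleting $\gamma$. Then $G\sim BG'$ for some braid diagram $B$.
\end{proposition}

\begin{proof}
By symmetry we may assume that $\gamma$ is a $13$-chord. Consider a
diagram obtained from $G'$ by adding chords. We call the added chords and
their endpoints {\it new}, and those of $G'$ {\it old}. Such a diagram is
{\it admissible} if the following hold.
\begin{itemize}
\item
The new endpoints on the strand $1$ lie in an open arc $I$ containing no
old endpoint.
\item
The new $12$-chords form a nest in the subdiagram $D$ on the strands $1$
and $2$, whose edge $x_0$ meets $I$. No endpoint of the whole diagram lies
between $q_r$ and $\bar q_r$ on the strand $2$.
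\item
The other new chords are $13$-chords, and they precede all old endpoints
on the strand $3$.
\end{itemize}
The diagram $G$ is admissible, with a nest of depth $0$. We claim that
each of the following operations can be carried out by an sv-equivalence
between admissible diagrams, provided that further new chords may be
added:
\begin{itemize}
\item[(1)]
moving $I$ backward past the old endpoint just before it;
\item[(2)]
moving a pair $q_r,\bar q_r$ backward along the strand $2$ past an old
endpoint just before it, without adding any $12$-chord.
\end{itemize}
Let $a$ be the old chord to be passed, and $m$ the depth of the nest.

Suppose that $a$ meets the strand $3$. Write the diagram as $D[w]$, and
let $D[w']$ be the result of simply moving $I$ or the pair past $a$. Then
$w'$ is obtained from $w$ by replacing the edge of one letter: $x_m$ by
$\bar x_m$ in (1), and $y_r$ by $\bar y_r$ in (2). By Lemma~\ref{lem34} we
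have $w=zw'$ in $K(D)$, where $z$ is a word in $z_0,\dots,z_m$. We write
$z$ in the letters on the edges $x_0,\bar x_0,\dots,x_m,\bar x_m$. Since
all these edges meet $I$, the diagram $D[zw']$ can be taken to be
admissible. It is sv-equivalent to $D[w]$ by Lemma~\ref{lem32}.

Suppose that $a$ is a $12$-chord. Then (2) is realized by two swaps. For
(1), add by an R2-move two chords $\bar a$ and $a'$ with the same
direction as $a$, where $a'$ has the sign of $a$. We place them in the
order $\bar a,a'$ just after $I$ on the strand $1$, and in the same order
just after $a$ on the strand $2$. Now regard $a'$ as the old chord, put
$q_{m+1}=a$ and $\bar q_{m+1}=\bar a$, and enlarge $I$ to contain their
endpoints. This proves the claim.

We apply (1) until $I$ precedes all old endpoints on the strand $1$. We
then apply (2) until all pairs $q_r,\bar q_r$ precede the old endpoints on
the strand $2$. Both processes are finite, and the result is a product
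$BG'$ in which every chord of $B$ meets the strand $1$. By
Lemma~\ref{lem24}, we may replace $B$ with a braid diagram.
\end{proof}

\begin{theorem}\label{thm36}
Every virtual string link with at most three components is sv-equivalent
to a pure virtual braid.
\end{theorem}

\begin{proof}
If no chord meets a third strand, then Lemma~\ref{lem24} applies. The
general case follows from Proposition~\ref{prop35} by induction on the
number of endpoints on the strand $3$.
\end{proof}

\section{The case $\mu\geq 4$ (string links)}\label{sec4}

Deleting the components $5,\dots,\mu$ respects sv-equivalence, products,
closures, and pure braids. It gives a homomorphism $\M_\mu\to\M_4$ with a
section given by adding trivial components. Therefore it suffices to prove
our statements on $\mu\geq 4$ for $\mu=4$, which we assume in
Sections~\ref{sec4}--\ref{sec6}.

Let $G$ be a string link diagram. The letter $c$ always denotes a
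$12$-chord, and $d$ a $34$-chord. Their {\it weights} are
$\omega(c)=\varepsilon_1(c)$ and $\omega(d)=\varepsilon_3(d)$. Any other
chord $e$ is an $ik$-chord with $i\in\{1,2\}$ and $k\in\{3,4\}$. We call
it a {\it bridge}, and put
$$\delta(e)=(-1)^{i+k}\varepsilon_i(e)=-(-1)^{i+k}\varepsilon_k(e).$$
A bridge $e$ and a $12$- or $34$-chord $\gamma$ meet exactly one common
strand. We write $e<\gamma$ or $e>\gamma$ according to their order along
this strand.

\begin{definition}\label{def41}
Let $i\in\{1,2\}$ and $k\in\{3,4\}$. We define the following sums of
$\delta(e)$.
\begin{itemize}
\item[(i)]
$\lambda_{ik}$ is the sum over all $ik$-chords.
\item[(ii)]
$\alpha_k(c)$ is the sum over the bridges $e<c$ which meet the strand $k$.
\item[(iii)]
$\beta_i(d)$ is the sum over the bridges $e<d$ which meet the strand $i$.
\item[(iv)]
$b(c,d)$ is the sum over the bridges with $e<c$ and $e<d$.
\end{itemize}
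\end{definition}

\begin{lemma}\label{lem42}
Consider one of the moves in {\rm Lemma~\ref{lem23}}.
\begin{itemize}
\item[{\rm (i)}]
It preserves $\lambda_{ik}$. It also preserves $\alpha_k(c)$,
$\beta_i(d)$, and $b(c,d)$ for all $c$ and $d$ which are present both
before and after the move.
\item[{\rm (ii)}]
If it adds two $12$-chords, then they have opposite weights and the same
values of $\alpha_k$ and $b(\,\cdot\,,d)$ for all $k$ and $d$. The
corresponding statement holds for two $34$-chords.
\end{itemize}
\end{lemma}

\begin{proof}
Two bridges added by an R2-move have opposite values of $\delta$, and lie
on the same side of every $c$ and $d$. Hence their contributions cancel.
Two $12$-chords or $34$-chords added by an R2-move lie on the same side of
every bridge, which gives (ii). A swap involves two chords between the
same pair of strands, and so changes no relation $e<c$ or $e<d$.

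For an R3-move, we may assume by symmetry that the strands involved are
$1$, $2$, and $k$. The three chords are a $12$-chord $c$, a $1k$-chord
$e_1$, and a $2k$-chord $e_2$. The only relations which change are those
of $e_1$ and $e_2$ with $c$. Take $X$ and $Y$ in Lemma~\ref{lem21} on the
strands $1$ and $2$. Then
$$\sum_{i\,:\,e_i<c}\delta(e_i)=(-1)^{k+1}(n_X-n_Y)$$
is preserved, and hence so is $\alpha_k(c)$. Since $e_1$ and $e_2$ are
adjacent on the strand $k$, either both or neither of them precede a given
$d$. Therefore $b(c,d)$ is preserved as well.
\end{proof}

For each pair $(c,d)$, put
\begin{align*}
u(c,d)&=\sum_{e<c,\ e>d}\delta(e)=\alpha_3(c)+\alpha_4(c)-b(c,d),\\
v(c,d)&=\sum_{e>c,\ e<d}\delta(e)=\beta_1(d)+\beta_2(d)-b(c,d).
\end{align*}
For the virtual string link $L$ presented by $G$, we define
$$P_L(s,t)=\sum_{c,d}\omega(c)\omega(d)
\bigl(s^{u(c,d)}-1\bigr)\bigl(t^{v(c,d)}-1\bigr).$$

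\begin{lemma}\label{lem43}
Let $L$ and $L'$ be virtual string links.
\begin{itemize}
\item[{\rm (i)}] $P_L(s,t)$ depends only on the sv-equivalence class of $L$.
\item[{\rm (ii)}] $P_{LL'}(s,t)=P_L(s,t)+P_{L'}(s,t)$.
\item[{\rm (iii)}] If $L$ is a pure virtual braid, then $P_L(s,t)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We use Lemma~\ref{lem23}. By Lemma~\ref{lem42}, the existing terms are
unchanged by a move, and the terms created by an R2-move cancel in pairs.

(ii) Consider a product $GG'$. If $c$ and $d$ lie in the same factor, then
a bridge of the other factor precedes both or follows both, and
contributes to neither $u(c,d)$ nor $v(c,d)$. If $c$ lies in $G$ and $d$
in $G'$, then $e<c$ implies $e<d$, and hence $u(c,d)=0$. If $d$ lies in
$G$ and $c$ in $G'$, then similarly $v(c,d)=0$.

(iii) A one-chord diagram has no pair $(c,d)$, so (ii) applies.
\end{proof}

\begin{example}\label{ex44}
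For integers $p$ and $q$, take sets $U$ and $V$ of $|p|$ and $|q|$
$13$-chords such that the sums of $\delta$ over them are $p$ and $q$. Add
a $12$-chord $c$ of weight $\eta=\pm1$ and a $34$-chord $d$ of weight $1$.
Arrange the endpoints in the order
$$U,\,c,\,V\mbox{ on the strand $1$, and }
V,\,d,\,U\mbox{ on the strand $3$}.$$
The resulting string link $L$ satisfies
$$P_L(s,t)=\eta(s^p-1)(t^q-1).$$
For $p=q=1$, it has four classical crossings and is not sv-equivalent to a
pure virtual braid.
\end{example}

\begin{proof}[Proof of {\rm Theorem~\ref{thm12}}]
The polynomials $(s^p-1)(t^q-1)$ span the ideal
$(s-1)(t-1)\Z[s^{\pm1},t^{\pm1}]$ over $\Z$. Therefore Lemma~\ref{lem43}
and Example~\ref{ex44} give the theorem.
\end{proof}

\section{The case $\mu\geq 4$ (links)}\label{sec5}

We say that a link or string link diagram is {\it balanced} if
$\lambda_{ik}=0$ for all $i\in\{1,2\}$ and $k\in\{3,4\}$. This property is
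invariant under sv-equivalence.

Let $G$ be a balanced link diagram. Cutting each circle at a base point,
we obtain a string link diagram and hence the numbers in
Definition~\ref{def41}. We divide the $12$-chords into classes according
to the value of $(\alpha_3(c),\alpha_4(c))$, and the $34$-chords according
to the value of $(\beta_1(d),\beta_2(d))$.

\begin{lemma}\label{lem51}
Let $G$ be a balanced link diagram.
\begin{itemize}
\item[{\rm (i)}]
The classes do not depend on the base points.
\item[{\rm (ii)}]
Let $R$ be a class of $12$-chords and $C$ a class of $34$-chords. A change
of base points alters the restriction of $b$ to $R\times C$ by a function
of the form $f(c)+g(d)$.
\end{itemize}
\end{lemma}

\begin{proof}
By symmetry, it is enough to move the base point of the strand $1$ past
the first endpoint, which then becomes the last.

Suppose that this endpoint belongs to a $1k$-chord $e$ with
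$k\in\{3,4\}$. Then $\alpha_k(c)$ decreases by $\delta(e)$ for every $c$,
and the other $\alpha$'s and all the $\beta$'s are unchanged. The number
$b(c,d)$ decreases by $\delta(e)$ if $e<d$, and is unchanged otherwise.
This change depends only on $d$.

Suppose that the endpoint belongs to a $12$-chord $c_0$. Then
$\alpha_k(c_0)$ increases by $\lambda_{1k}=0$, the number $b(c_0,d)$
increases by $\beta_1(d)$, and nothing else changes. Since $\beta_1$ is
constant on $C$, the change on $R\times C$ depends only on $c$.
\end{proof}

\begin{definition}\label{def52}
A {\it weighted matrix} consists of finite sets $R$ of rows and $C$ of
columns, a weight function $\omega:R\sqcup C\to\Z$, and a function
$b:R\times C\to\Z$ considered up to adding functions of the form
$f(c)+g(d)$.
\begin{itemize}
\item[(i)]
Two rows $c\ne c'$ are {\it parallel} if $b(c,d)-b(c',d)$ does not depend
on $d$. Parallel columns are defined in the same way.
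\item[(ii)]
A {\it reduction} is either the deletion of a row or column of weight $0$,
or the merging of two parallel rows or columns. A merging deletes one of
the two and adds its weight to that of the other.
\item[(iii)]
A weighted matrix is {\it reduced} if it admits no reduction.
\end{itemize}
\end{definition}

The {\it double differences}
$$\Delta(c,c';d,d')=b(c,d)-b(c,d')-b(c',d)+b(c',d')$$
of a weighted matrix are well-defined. The next lemma is an analogue of
the uniqueness of primitive based matrices \cite{Tur}.

\begin{lemma}\label{lem53}
All reduced matrices obtained from a given weighted matrix by reductions
are isomorphic.
\end{lemma}

\begin{proof}
A reduction decreases $|R|+|C|$. By induction on this number, it suffices
to show that the results of any two single reductions can be reduced to
isomorphic matrices.

The result of a merging does not depend, up to isomorphism, on which of
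the two rows or columns is kept. A reduction never destroys parallelism
among the remaining rows and columns. Hence two reductions involving no
common row or column commute. If two different mergings overlap, then
three rows or three columns are mutually parallel, and we merge all three.
Finally, deleting a row or column of weight $0$ has the same result as
merging it with a parallel one.
\end{proof}

By Lemma~\ref{lem51}, each pair of classes $(R,C)$ of $G$ determines a
weighted matrix, which we call a {\it block} of $G$. We reduce every
block, and discard the results having fewer than two rows or fewer than
two columns. The remaining isomorphism classes, counted with multiplicity,
form a finite family $T(G)$.

\begin{lemma}\label{lem54}
Let $G$ be a balanced link diagram.
\begin{itemize}
\item[{\rm (i)}]
$T(G)$ is invariant under sv-equivalence.
\item[{\rm (ii)}]
If $G$ is the closure of a braid diagram, then within each member of
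$T(G)$, all nonzero double differences have the same absolute value.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For a move in Lemma~\ref{lem23}, choose base points outside the arcs
where it takes place. By Lemma~\ref{lem42}, the blocks can change only
when two $12$-chords or two $34$-chords are added or deleted. Suppose that
two $12$-chords are added. They lie in the same class, and give parallel
rows of opposite weights in each block containing them. These rows are
removed by two reductions. If they form a new class by themselves, then
the new blocks reduce to matrices without rows and are discarded. The case
of $34$-chords is symmetric.

(ii) Take the base points at the ends of the braid diagram, and order the
chords as its factors. If $c$ precedes $d$, then $e<c$ implies $e<d$, so
that $b(c,d)=\alpha_3(c)+\alpha_4(c)$. Otherwise
$b(c,d)=\beta_1(d)+\beta_2(d)$. On a fixed block these two values are
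constants $A$ and $A'$. If $c$ precedes $c'$, then $b(c,d)-b(c',d)$ is
$A-A'$ for $d$ between $c$ and $c'$, and is $0$ for the other $d$. Hence
every double difference is $0$ or $\pm(A-A')$. This property passes to the
reduced matrix, which is a submatrix of the block.
\end{proof}

\begin{example}\label{ex55}
Let $F_0$ be a string link diagram consisting of a $12$-chord $c$ and a
$34$-chord $d$ of weight $1$, and four $13$-chords with
$$\delta(e_1)=\delta(e_4)=1\mbox{ and }\delta(e_2)=\delta(e_3)=-1.$$
The endpoints are arranged in the order
$$e_1,\,e_2,\,c,\,e_3,\,e_4\mbox{ on the strand $1$, and }
e_1,\,e_3,\,d,\,e_2,\,e_4\mbox{ on the strand $3$}.$$
Then $F_0$ is balanced, all $\alpha_k(c)$ and $\beta_i(d)$ vanish, and
$b(c,d)=1$. We put $F=F_0F_0F_0$.
\end{example}

\begin{proposition}\label{prop56}
For any balanced string link diagram $G$, the closure of $FG$ is not
sv-equivalent to the closure of a braid diagram.
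\end{proposition}

\begin{proof}
Take the base points at the ends of $FG$. Let $c_r$ and $d_r$ $(r=1,2,3)$
be the $12$- and $34$-chords of the $r$th copy of $F_0$. Since $F_0$ is
balanced, we have $\alpha_k(c_r)=\beta_i(d_r)=0$ and $b(c_r,d_r)=1$ in
$FG$. In particular, these six chords belong to one block.

Let $c$ and $d$ lie in different factors of $F_0F_0F_0G$. Then $b(c,d)$ is
$\alpha_3(c)+\alpha_4(c)$ if $c$ lies in the earlier factor, and
$\beta_1(d)+\beta_2(d)$ if $d$ does. Since the earlier factor is a copy of
$F_0$, we obtain $b(c,d)=0$.

Thus, on the columns $d_1,d_2,d_3$, the rows $c_1,c_2,c_3$ are the three
unit vectors and every other row is zero. As long as $d_1,d_2,d_3$ are
present, no $c_r$ is parallel to another row. Likewise, as long as
$c_1,c_2,c_3$ are present, no $d_r$ is parallel to another column. All six
have weight $1$. By induction, no step in a sequence of reductions
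involves any of them. Hence they survive in a reduced block, where
$$\Delta(c_1,c_2;d_1,d_2)=2\mbox{ and }\Delta(c_1,c_2;d_1,d_3)=1.$$
Any diagram sv-equivalent to the closure of $FG$ is balanced, and so it is
not the closure of a braid diagram by Lemma~\ref{lem54}.
\end{proof}

\begin{proof}[Proof of {\rm Theorem~\ref{thm11}}]
Theorem~\ref{thm36} shows that (v) implies (i). The condition (i) implies
(ii), since every virtual link is the closure of a virtual string link. It
also implies (iii) and (iv), since the one-chord diagrams are invertible
and finite in number.

It remains to show that (i)--(iv) fail for $\mu=4$. The conditions (i) and
(iv) fail by Theorem~\ref{thm12}, because the image of $P$ is a free
abelian group of infinite rank. The condition (ii) fails by
Proposition~\ref{prop56} with $G$ trivial. Finally, if $FG$ were
sv-equivalent to the trivial string link for some $G$, then $G$ would be
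balanced by the additivity of $\lambda_{ik}$. This contradicts
Proposition~\ref{prop56}. Hence $F$ has no inverse in $\M_4$, and (iii)
fails.
\end{proof}

\section{Concordance and free subgroups}\label{sec6}

The concordance classes of virtual string links form a group under the
product (cf.~\cite[Section~5.1]{Chr} and \cite{Gau}). The inverse of a
string link is given by reflecting its planar diagram in a horizontal line
and reversing the orientations. On a Gauss diagram $G$, this reverses the
order of the endpoints on each strand and changes the sign of each chord.
We denote the result by $\overline{G}$.

\begin{proof}[Proof of {\rm Theorem~\ref{thm13}}]
Let $F$ be the diagram in Example~\ref{ex55}. Since $F\overline{F}$ is
concordant to the trivial string link, its closure is slice. Since
$\overline{F}$ is balanced, Proposition~\ref{prop56} applies to this
closure.
\end{proof}

\begin{proof}[Proof of {\rm Theorem~\ref{thm14}}]
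Let $\sigma_{12}$ and $\sigma_{34}$ be diagrams consisting of a single
$12$-chord and a single $34$-chord of weight $1$, respectively. Let
$\sigma_{13}$ consist of a single $13$-chord with $\delta=1$. We show that
$$g=\sigma_{13}\sigma_{12}\sigma_{13}^{-1}\mbox{ and }h=\sigma_{34}$$
freely generate a subgroup of $\M_4$.

The total weight of the $12$-chords and that of the $34$-chords are
invariant by Lemma~\ref{lem23}. Hence $g$ and $h$ have infinite order. Any
nontrivial reduced word in $g$ and $h$ is conjugate to a nonzero power of
one of them or to a word
$$W=g^{p_1}h^{q_1}\cdots g^{p_m}h^{q_m}$$
with $m\geq 1$ and all exponents nonzero. It is enough to prove that $W$
is nontrivial in $\M_4$. Replacing $W$ with $W^2$, we may assume that
$m\geq 2$.

The diagram $W$ is balanced. Every $12$-chord has
$(\alpha_3,\alpha_4)=(1,0)$ and every $34$-chord has
$(\beta_1,\beta_2)=(0,0)$. Thus the closure of $W$ has a single block, in
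which $b(c,d)=1$ if $c$ precedes $d$ and $b(c,d)=0$ otherwise. We merge
the rows in each $g^{p_r}$ and the columns in each $h^{q_r}$. This gives
rows $c_r$ of weight $p_r$ and columns $d_r$ of weight $q_r$ such that
$$b(c_r,d_n)=
\left\{
\begin{array}{ll}
1 & (r\leq n),\\
0 & (r>n).
\end{array}\right.$$
For $r<r'$, the difference of the rows $c_r$ and $c_{r'}$ is $1$ at $d_r$
and $0$ at $d_m$. The difference of the columns $d_{r'}$ and $d_r$ is $1$
at $c_{r'}$ and $0$ at $c_1$. Therefore this $m\times m$ matrix is
reduced, and the family $T$ of the closure of $W$ is nonempty. Since that
of the trivial link is empty, $W$ is nontrivial by Lemma~\ref{lem54}(i).
\end{proof}

\begin{remark}\label{rem61}
Question~5.2 of \cite{ABMW2} concerns whether pure braids are the only
invertible elements of several monoids of string links. For $\M_\mu$ with
$\mu\leq 3$, this holds by Theorem~\ref{thm36}. We do not know the answer
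for $\M_\mu$ with $\mu\geq 4$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABMW1}
B. Audoux, P. Bellingeri, J.-B. Meilhan, and E. Wagner,
{\it Homotopy classification of ribbon tubes and welded string links},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) {\bf 17} (2017), 713--761.

\bibitem{ABMW2}
B. Audoux, P. Bellingeri, J.-B. Meilhan, and E. Wagner,
{\it On usual, virtual and welded knotted objects up to homotopy},
J. Math. Soc. Japan {\bf 69} (2017), 1079--1097.
Questions are numbered as in arXiv:1507.00202.

\bibitem{Chr}
M. Chrisman,
{\it Milnor's concordance invariants for knots on surfaces},
arXiv:2002.01505.

\bibitem{Fre}
D. Freund,
{\it Multistring based matrices},
arXiv:1709.00564.

\bibitem{Gau}
R. Gaudreau,
{\it Classification of virtual string links up to cobordism},
arXiv:1902.09008.

\bibitem{Gif}
C. H. Giffen,
{\it Link concordance implies link homotopy},
Math. Scand. {\bf 45} (1979), 243--254.

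\bibitem{Gol}
D. L. Goldsmith,
{\it Concordance implies homotopy for classical links in $M^3$},
Comment. Math. Helv. {\bf 54} (1979), 347--355.

\bibitem{GPV}
M. Goussarov, M. Polyak, and O. Viro,
{\it Finite-type invariants of classical and virtual knots},
Topology {\bf 39} (2000), 1045--1068.

\bibitem{HL}
N. Habegger and X.-S. Lin,
{\it The classification of links up to link-homotopy},
J. Amer. Math. Soc. {\bf 3} (1990), 389--419.

\bibitem{HNNS}
R. Higa, T. Nakamura, Y. Nakanishi, and S. Satoh,
{\it The intersection polynomials of a virtual knot I: Definitions and
calculations},
Indiana Univ. Math. J. {\bf 72} (2023).

\bibitem{Kau}
L. H. Kauffman,
{\it Virtual knot theory},
European J. Combin. {\bf 20} (1999), 663--690.

\bibitem{Mil}
J. Milnor,
{\it Link groups},
Ann. of Math. (2) {\bf 59} (1954), 177--195.

\bibitem{NNS}
T. Nakamura, Y. Nakanishi, and S. Satoh,
{\it Writhe polynomials and shell moves for virtual knots and links},
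arXiv:1905.03489.

\bibitem{Tur}
V. Turaev,
{\it Virtual strings},
Ann. Inst. Fourier (Grenoble) {\bf 54} (2004), 2455--2525.

\end{thebibliography}

\end{document}
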